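\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\nsd}{\chi'_{\Sigma}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the confirmation of the Neighbour Sum Distinguishing Conjecture up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{neighbour sum distinguishing index} $\nsd(G)$ of a simple graph $G$ is the least $q$ for which $G$ has a proper edge colouring with colours $1,\dots,q$ such that the sums of colours at adjacent vertices differ. In 2013, Flandrin, Marczyk, Przyby{\l}o, Sacl\'e and Wo\'zniak conjectured that $\nsd(G)\le\Delta+2$ for every connected graph $G\ne C_5$ with at least three vertices and maximum degree $\Delta$. We prove that there is an absolute constant $C$ such that $\nsd(G)\le\Delta+C$ for every graph without isolated edges, improving the bound $\Delta+O(\sqrt\Delta)$ of Przyby{\l}o. We also prove the conjecture itself for all $d$-regular graphs with chromatic index $d$ and $d$ sufficiently large. For this class the bound $d+2$ is best possible.
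\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with maximum degree $\Delta$. Given an edge colouring $c:E(G)\to\{1,\dots,q\}$, the \emph{weight} of a vertex $v$ is $\sigma(v)=\sum_{e\ni v}c(e)$. A proper edge colouring is \emph{neighbour sum distinguishing} if $\sigma(u)\ne\sigma(v)$ for every edge $uv$. The least $q$ admitting such a colouring is denoted by $\nsd(G)$. It exists exactly when $G$ has no isolated edges, and it is at least the chromatic index $\chi'(G)\ge\Delta$.

This parameter joins two lines of research. In the first, vertices are distinguished by sums and the colouring need not be proper. This line includes the irregularity strength~\cite{CJLORS} and the 1--2--3 Conjecture~\cite{KLT}, now a theorem of Keusch~\cite{Keusch}. In the second, the colouring is proper and adjacent vertices need only see different \emph{sets} of colours. Zhang, Liu and Wang~\cite{ZLW} conjectured that $\Delta+2$ colours suffice for this in every connected graph other than $K_2$ and $C_5$. For large $\Delta$, Hatami~\cite{Hatami} proved the bound $\Delta+300$, and Joret and Lochet~\cite{JL} reduced it to $\Delta+19$.

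Distinguishing by sums is much more restrictive. With $\Delta+C$ colours a vertex of degree $\Delta$ has about $\Delta^C/C!$ possible sets, but only about $C\Delta$ possible sums. Nevertheless the same bound is expected to hold.

\begin{conjecture}[Flandrin, Marczyk, Przyby{\l}o, Sacl\'e and Wo\'zniak~\cite{FMPSW}]\label{conj}
If $G\neq C_5$ is a connected graph with at least three vertices, then
\[\nsd(G)\le\Delta+2.\]
\end{conjecture}

The authors of~\cite{FMPSW} verified this for several basic families and proved that $\nsd(G)\le\lceil(7\Delta-4)/2\rceil$. Przyby{\l}o and Wong~\cite{PWong} obtained $\nsd(G)\le\Delta+3\,\mathrm{col}(G)-4$, where $\mathrm{col}(G)$ is the colouring number. Bonamy and Przyby{\l}o~\cite{BP} confirmed the conjecture for planar graphs with $\Delta\ge28$. The first asymptotically optimal bound for all graphs was $\Delta+O(\Delta^{5/6}\ln^{1/6}\Delta)$, due to Przyby{\l}o~\cite{P15}. He later improved it to the following bound, which to our knowledge is the best so far.

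\begin{theorem}[Przyby{\l}o~\cite{P19}]
For every graph $G$ without isolated edges, $\nsd(G)\le\Delta+O(\sqrt\Delta)$.
\end{theorem}

We replace the error term by a constant, and so obtain the analogue of Hatami's theorem for sums.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that for every graph $G$ without isolated edges,
\[\nsd(G)\le\Delta+C.\]
\end{theorem}

Our second result confirms Conjecture~\ref{conj} exactly for $1$-factorizable graphs of large degree.

\begin{theorem}\label{thm:regular}
There is a constant $d_0$ such that for every $d$-regular graph $G$ with $d\ge d_0$ and $\chi'(G)=d$,
\[\nsd(G)\le d+2.\]
\end{theorem}

Theorem~\ref{thm:regular} places no restriction on the order of $G$. For large $d$ it covers all $d$-regular bipartite graphs and, by~\cite{CKLOT}, all $d$-regular graphs of even order at most $2d$. It is tight for $K_{d+1}$ with $d$ odd. Indeed, with $d+1$ colours the vertices would have to miss pairwise different colours, whereas every colour is missed by an even number of vertices.

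Both proofs adapt the strategy that Przyby{\l}o and Wei~\cite{PW} developed for the Faudree--Lehel Conjecture on irregularity strength. A full proof of that conjecture has since been announced in~\cite{FLproof}, and we do not use it.

\section{Tools and Notation}

We write $[n]=\{1,\dots,n\}$. A \emph{conflict} is an edge whose ends have equal weights. Besides Vizing's theorem $\chi'(G)\le\Delta+1$, we need the following results.

\begin{lemma}[Local Lemma, see~\cite{AS}]\label{lem:LLL}
Consider finitely many events, each event $A$ being determined by a nonempty set $X(A)$ of variables from a family of independent random variables. With positive probability none of the events occurs, provided that one of the following holds.
\begin{enumerate}
\item[(a)] Each event has probability at most $p$ and shares variables with at most $D$ others, where $ep(D+1)\le1$.
\item[(b)] For every variable $z$ we have $\sum_{A:\,z\in X(A)}2^{|X(A)|}\Pr(A)\le1/2$.
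\end{enumerate}
\end{lemma}

Part (b) follows from the general Local Lemma with $x_A=2^{|X(A)|}\Pr(A)$. The product of $1-x_{A'}$ over the events $A'$ that involve a given variable is at least $1/2$, so the product over all events sharing a variable with $A$ is at least $2^{-|X(A)|}$.

\begin{lemma}[McDiarmid~\cite{McD}]\label{lem:McD}
If $Y$ is determined by $n$ independent trials, each of which can affect $Y$ by at most $c$, then $\Pr(Y\ge\ee Y+t)\le\exp(-2t^2/(c^2n))$ for $t>0$.
\end{lemma}

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:LO}
Let $a_1,\dots,a_n\ge a>0$, and let $\xi_1,\dots,\xi_n$ be independent and uniform on $\{0,1\}$. Then $\sum_ia_i\xi_i$ lies in any given half-open interval of length $a$ with probability at most $n^{-1/2}$.
\end{lemma}

\begin{lemma}[Kim and Vu~\cite{KV}]\label{lem:KV}
Let $P$ be a multilinear polynomial of degree at most $2$ with nonnegative coefficients in $n$ independent $\{0,1\}$-valued variables. Let $E'$ be the largest expectation of a first or second partial derivative of $P$, and let $E=\max(\ee P,E')$. Then for $\lambda>1$,
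\[\Pr\big(|P-\ee P|>100\lambda^2\sqrt{EE'}\big)\le20ne^{-\lambda}.\]
\end{lemma}

\begin{lemma}[Haxell~\cite{Haxell}]\label{lem:Haxell}
If the vertices of a graph of maximum degree at most $D$, where $D\geq1$, are partitioned into sets of size at least $2D$, then some independent set contains one vertex from each of them.
\end{lemma}

\section{General Proof Idea, Links and Obstacles}

The random construction of Przyby{\l}o and Wei~\cite{PW} is not required to distinguish vertices. It only has to leave no short interval overcrowded with weights. Comparatively small shifts then separate most vertices. The few bad vertices are treated last, with the help of a small set of vertices and of residue classes that were kept free for this purpose.

In a proper colouring, the colour of an edge between two vertices of large degree cannot be shifted at will. The move that remains available, used already by Hatami~\cite{Hatami}, is to give the edge one of a few reserved colours. Making many such moves at random does not by itself allow the use of the Local Lemma. With $j$ moves per vertex, one expects a conflict to have probability of order $1/(\Delta\sqrt j)$ and to depend on about $j\Delta$ others.

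Separating the two scales as in~\cite{PW} removes this obstacle. In Step A we spend a large constant number of reserved colours solely on spreading the weights. Afterwards only $\eps\Delta$ neighbours of any vertex have weights within $O(\Delta)$ of its own, where $\eps$ is as small as we like. In Step B each vertex of large degree makes one move. The number of colours used there does not depend on $\eps$, and the Local Lemma now applies.

In Step C the remaining conflicts, all between vertices of small degree, are removed greedily, much as in~\cite{Hatami}. This fails for two adjacent vertices of small degree whose other neighbours all have large degree. We give these two vertices weights of different parity at the outset, and preserve the parities of the colours in Steps A and B.

For Theorem~\ref{thm:regular} there are only two spare colours, and we place them on paths with two edges. Here we follow the last part of the strategy of~\cite{PW}. We first colour a small set $S$ and then all but a few bad vertices of its complement $B$. Finally we join each bad vertex to $S$ by an edge that moves both of its ends into a reserved residue class.

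\section{Proof of Main Results}

\subsection{Set-up}

We begin with Theorem~\ref{thm:general}. In its proof $\Delta$ is only required to be an integer \emph{upper bound} on the degrees, so we may assume that $\Delta\ge\Delta_0$ for a sufficiently large absolute constant $\Delta_0$. Put
\[k=2000,\qquad\eps=e^{-250},\qquad L=\lceil(10k/\eps)^2\rceil+1,\qquad m=61L+1.\]
We use the colours in $[q]$, where
\[q=2\big(m+k+(\lfloor\Delta/2\rfloor+13)+m\big),\]
so that $\Delta\le q\le1.01\Delta$. Group the colours into \emph{couples} $\{2i-1,2i\}$. In increasing order, these form $m$ \emph{bottom} couples, $k$ \emph{fine} couples, $\lfloor\Delta/2\rfloor+13$ \emph{main} couples and $m$ \emph{top} couples.

\begin{definition}
A vertex is \emph{big} if its degree is at least $\Delta/60$, and \emph{light} if its degree is at most $\Delta/5$. A vertex may be both. An edge $uv$ is \emph{lonely} if it forms a component of the subgraph induced by the light vertices. In that case $\partial(uv)$ denotes the set of edges with exactly one end in $\{u,v\}$.
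\end{definition}

\begin{claim}\label{claim:types}
In a proper edge colouring with colours from $[q]$, the ends of any conflict are both big or both light.
\end{claim}
\begin{proof}
A vertex that is not big is light and has weight less than $q\Delta/60<\Delta^2/50$. A vertex that is not light has more than $\Delta/5$ different colours on its edges, and hence has weight greater than $\Delta^2/50$.
\end{proof}

Since $G$ has no isolated edges, every set $\partial(uv)$ is nonempty. If it has only one element, then $uv$ is never a conflict. The other lonely edges are protected by the next claim, whose proof uses the rounding method of Beck and Fiala~\cite{BF}.

\begin{claim}\label{claim:parity}
The edges can be declared odd or even so that each vertex meets at most $\Delta/2+12$ edges of either kind, and so that $\partial(uv)$ contains an odd number of odd edges whenever $uv$ is lonely and $|\partial(uv)|\ge2$.
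\end{claim}
\begin{proof}
Every edge of $\partial(uv)$ has an end that is not light, so the sets $\partial(uv)$ are pairwise disjoint. Split each of those with at least two elements into \emph{blocks} of size $2$ or $3$. Require an odd number of odd edges in one of its blocks and an even number in the others. Every remaining edge of $G$ forms a block by itself, with no requirement. A \emph{pattern} for a block is a declaration of its edges that obeys the requirement. In a uniformly random pattern, each edge is odd with probability $1/2$.

For each block $Q$ and pattern $\pi$ introduce a variable $y_{Q,\pi}\in[0,1]$, subject to $\sum_\pi y_{Q,\pi}=1$, and start from the uniform values. Let $n_v(Q,\pi)$ be the number of edges of $Q$ at $v$ that are odd in $\pi$. Then $\sum_vn_v(Q,\pi)\le6$, and $D_v=\sum_{Q,\pi}y_{Q,\pi}n_v(Q,\pi)$ is initially $\deg(v)/2$.

Call a variable \emph{fractional} if it lies in $(0,1)$. Call $v$ \emph{active} if the sum of $n_v(Q,\pi)$ over the fractional variables exceeds $12$. Suppose that there are $f>0$ fractional variables. Then there are fewer than $f/2$ active vertices, and at most $f/2$ blocks contain a fractional variable. We can therefore move the fractional variables along a line, preserving all block sums and $D_v$ for all active $v$, until one of them reaches $0$ or $1$.

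Repeat this until each block has a single pattern. Once $v$ is inactive it stays inactive, and $D_v$ changes by at most $12$ from then on. Thus $v$ ends with $\deg(v)/2\pm12$ odd edges.
\end{proof}

Fix such a declaration. To \emph{give an edge a couple} means to colour it with the member of that couple that has the declared parity. Apply Vizing's theorem separately to the odd and to the even edges. This gives every edge a main couple so that the colouring is proper. As long as all colours have their declared parities, no lonely edge is a conflict.

\subsection{Step A.}

We first choose a subgraph $F$ with
\[\deg_F(v)\le61L\ \text{ for all }v,\qquad\deg_F(v)\ge L\ \text{ for all big }v.\]
To do so, let each big vertex $v$ send $L/\deg(v)\le1$ units to each neighbour. Every vertex receives at most $60L$ units. By the integrality theorem for flows, each big vertex can select $L$ neighbours so that no vertex is selected more than $60L$ times. Let $F$ consist of the corresponding edges.

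By Vizing's theorem, the edges of $F$ have indices in $[m]$ such that adjacent edges have different indices. Give each edge of index $i$ either the $i$-th bottom couple or the $i$-th top couple, independently and with probability $1/2$ each. The resulting colouring $c_A$ is always proper. Let $\sigma_A$ denote its weights, and let $H$ be the graph of all edges $uv$ of $G$ such that $u,v$ are big and
\[|\sigma_A(u)-\sigma_A(v)|\le2kq.\]

\begin{lemma}\label{lem:A}
With positive probability, $H$ has maximum degree at most $\eps\Delta$.
\end{lemma}
\begin{proof}
Fix a big vertex $v$ and condition on the choices for the edges of $F$ at $v$. This determines $\sigma_A(v)$. Each big neighbour $u$ still meets at least $L-1$ undecided edges, and the two possible colours of each such edge differ by at least $\Delta$. The values of $\sigma_A(u)$ for which $uv\in H$ are covered by $5k$ half-open intervals of length $\Delta$. By Lemma~\ref{lem:LO},
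\[\Pr(uv\in H)\le5k/\sqrt{L-1}\le\eps/2.\]

The variable $\deg_H(v)$ depends on at most $61L\Delta$ undecided edges, and each of them affects it by at most $2$. Lemma~\ref{lem:McD} gives $\Pr(\deg_H(v)>\eps\Delta)\le e^{-\Omega(\Delta)}$, and the same bound then holds without the conditioning. These events share no variables for vertices at distance greater than $3$, so Lemma~\ref{lem:LLL}(a) applies.
\end{proof}

We fix a colouring $c_A$ as in Lemma~\ref{lem:A}. It uses no fine couple.

\subsection{Step B.}

Each big vertex $v$ independently makes a uniformly random \emph{pick} $(e_v,i_v)$, where $e_v$ is an edge at $v$ and $i_v\in[k]$. To \emph{perform} the pick is to give $e_v$ the $i_v$-th fine couple. We consider two kinds of bad events.
\begin{enumerate}
\item[(i)] For distinct big vertices $y,z$, the event $A_{yz}$ says that $e_y=e_z$, or that $e_y,e_z$ share an end and $i_y=i_z$.
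\item[(ii)] For $uv\in H$ and a set $X\supseteq\{u,v\}$ of big vertices, the event $A_{uv,X}$ says that the edges $e_y$, $y\in X$, are distinct and all meet $\{u,v\}$, and that performing the picks of $X$ alone turns $uv$ into a conflict.
\end{enumerate}
These events are determined by the picks of $\{y,z\}$ and of $X$, respectively.

\begin{lemma}\label{lem:B}
With positive probability, no bad event occurs.
\end{lemma}
\begin{proof}
We check the condition of Lemma~\ref{lem:LLL}(b) for the pick of a fixed big vertex $z$. The expected number of picks whose edge contains a given vertex is at most $1+\Delta\cdot60/\Delta=61$. Conditioning on the pick of $z$, we get
\begin{equation}\label{eq:kind1}
\sum_y4\Pr(A_{yz})\le4\left(\frac{60}\Delta+\frac{122}k\right)<\frac14.
\end{equation}

For $uv\in H$ and a big vertex $y$, let $p_y(uv)$ be the probability that $e_y$ meets $\{u,v\}$. Then $p_u(uv)=p_v(uv)=1$ and $\sum_{y\ne u,v}p_y(uv)\le120$.

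To bound $\Pr(A_{uv,X})$, expose the picks of $X\setminus\{u\}$ and the index $i_u$. If $e_u\ne uv$, then the event prescribes the difference between the new and the old colour of $e_u$. Since $c_A$ is proper, at most one odd and one even edge at $u$ give this difference. So at most three choices of $e_u$ complete the event, and
\[\Pr(A_{uv,X})\le\frac{180}\Delta\prod_{y\in X}p_y(uv).\]
It follows that
\[\sum_{X\ni z}2^{|X|}\Pr(A_{uv,X})\le\frac{180}\Delta\cdot8\,p_z(uv)\prod_{y\ne u,v}\big(1+2p_y(uv)\big)\le\frac{1440e^{240}}\Delta\,p_z(uv).\]
Any edge meets at most $2\eps\Delta$ edges of $H$, so $\sum_{uv\in H}p_z(uv)\le2\eps\Delta$. The events of kind (ii) therefore contribute at most $2880e^{240}\eps<1/4$. Together with~\eqref{eq:kind1}, this is the required condition.
\end{proof}

Fix picks that avoid all bad events and perform them all. By (i), the new colouring $c_B$ is well defined and proper.

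\begin{claim}\label{claim:B}
Under $c_B$, every conflict has two light ends and is not lonely.
\end{claim}
\begin{proof}
All colours still have their declared parities, so no lonely edge is a conflict. By Claim~\ref{claim:types}, it remains to exclude a conflict $uv$ with both ends big.

By (i), each vertex meets at most $k$ picked edges, so its weight has changed by less than $kq$. Hence $uv\in H$. Let $X$ be the set of all big vertices $y$ for which $e_y$ meets $\{u,v\}$. The picks outside $X$ affect neither $u$ nor $v$. Thus $A_{uv,X}$ occurs, which is a contradiction.
\end{proof}

\subsection{Step C and the proof of Theorem~\ref{thm:general}}

Let $uv$ be a conflict. By Claim~\ref{claim:B}, one of its ends, say $u$, has a light neighbour $w\ne v$. We recolour $uw$ with a colour from $[q]$ such that
\begin{enumerate}
\item the colouring stays proper;
\item the new weight of $u$ differs from the weights of its neighbours other than $w$;
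\item the new weight of $w$ differs from the weights of its neighbours other than $u$.
\end{enumerate}
As $u$ and $w$ are light, these conditions exclude at most $4\Delta/5<q$ colours, so a suitable colour exists.

The difference $\sigma(u)-\sigma(w)$ does not change. Hence the recolouring removes the conflict $uv$ and creates no new one. In particular, the conclusion of Claim~\ref{claim:B} persists, and we can repeat the step until no conflict remains.

We have shown that $\nsd(G)\le q\le\Delta+4m+2k+26$ whenever $\Delta\ge\Delta_0$ bounds the degrees of $G$. Theorem~\ref{thm:general} follows with $C=\Delta_0+4m+2k+26$.\qed

\subsection{Set-up for regular graphs}

From now on $G$ is $d$-regular with $d$ large, and $c:E(G)\to[d]$ is a proper edge colouring. The symbols $k$ and $\eps$ will be given new values. Every colour class is a perfect matching, and all weights equal $d(d+1)/2$.

We will recolour some edges with the colours $0$ and $d+1$. Since $G$ is regular, adding $1$ to all colours at the end does not affect differences of weights. The \emph{value} of a vertex is its weight minus $d(d+1)/2$.

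\begin{definition}
A \emph{cherry} is a triple $(w,a,b)$ with $w\in V(G)$, $a,b\in[d]$ and $a+b\ne d+1$. Its three vertices have different \emph{roles}. The \emph{centre} is $w$, the \emph{lower end} is the neighbour of $w$ along colour $a$, and the \emph{upper end} is the neighbour of $w$ along colour $d+1-b$. To \emph{use} the cherry is to recolour these two edges with $0$ and $d+1$, respectively. The lower end, upper end and centre then get the pairwise distinct values $-a$, $b$ and $b-a$.
\end{definition}

\begin{definition}
A \emph{resource} is a vertex $v$ or a pair $(v,s)$, where $s$ is an integer with $|s|\le d$. The \emph{type} of $v$ is $v$, and the type of $(v,s)$ is $s$. Two resources \emph{clash} if they are equal, or if they are $(u,s)$ and $(v,s)$ with $uv\in E(G)$.

A cherry \emph{holds} six resources of six different types: its three vertices, and the pairs $(v,s)$ such that it gives $v$ the value $s$. We say that it \emph{has} these six types. For a resource $\kappa$, let $N(\kappa)$ be the set of cherries that hold a resource clashing with $\kappa$. Two cherries are \emph{compatible} if they hold no clashing resources, and a \emph{packing} is a set of pairwise compatible cherries.
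\end{definition}

Using all cherries of a packing keeps the colouring proper and leaves no conflict between vertices covered by the packing.

\begin{claim}\label{claim:count}
\begin{enumerate}
\item[(a)] For every permitted pair $(a,b)$, each vertex plays each role in exactly one cherry with these parameters.
\item[(b)] A value $s$ occurs for at most $2d$ pairs $(a,b)$, and each such pair contributes at most $d+1$ cherries to $N((v,s))$.
\item[(c)] For every resource $\kappa$ and every type $\tau$ other than that of $\kappa$, at most $12d$ cherries in $N(\kappa)$ have type $\tau$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (a) holds because the colour classes are perfect matchings.

For (b), at most one of the equations $s=-a$ and $s=b$ is solvable, and it accounts for at most $d$ pairs. The equation $s=b-a$ accounts for at most $d$ more. Now apply (a) to $v$ and its neighbours.

For (c), two distinct vertices lie together in at most $6d$ cherries. By (a) and (b), at most $6d$ cherries contain a given vertex and have a given value. Finally, two distinct values occur together for at most six pairs $(a,b)$, and each of these contributes at most $d+1$ cherries to $N(\kappa)$.
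\end{proof}

\subsection{Finding packings}

The next lemma is proved by the semi-random method of R\"odl~\cite{Rodl}, with equalizing coin flips as in~\cite{MR}. Controlling the outcome through test functions is an idea from~\cite{AY,EGJ}. We give a full proof, because clashing is not transitive and the order of $G$ is not bounded in terms of $d$.

Put $\nu=d^{-1/4}$. For a function $z$ on cherries and a set $M$ of cherries, write $z(M)=\sum_{e\in M}z(e)$.

\begin{definition}
Let $\cC$ be a set of cherries and let $p>0$. A \emph{test at a vertex $v$} is a function $z:\cC\to[0,\nu]$ such that
\begin{enumerate}
\item $z$ vanishes on cherries whose centre is at distance more than $3$ from $v$;
\item $p\,z(\cC)\le1$;
\item $p\,z(\{e\in\cC:e\text{ has type }\tau\})\le\nu$ for every type $\tau$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:nibble}
For every $\eps>0$ the following holds when $d$ is large enough. Let $p\le100/d^2$, and suppose that $p|\cC\cap N(\kappa)|\le1$ for every resource $\kappa$. Suppose that at most $d^2$ tests are given at each vertex. Then there is a packing $M\subseteq\cC$ with $|z(M)-p\,z(\cC)|\le\eps$ for every given test $z$.
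\end{lemma}
\begin{proof}
Choose a constant $\eta>0$ that is small in terms of $\eps$, and a constant $T$ with $(1-\eta/2)^T\le\eps/2$. Put
\[\rho=1-5\eta+14\eta^2,\qquad p_t=p\rho^{-t}\quad(0\le t\le T).\]
Below, $o(1)$ refers to $d\to\infty$. The constants in $O(\eta)$ and $O(\eta^2)$ are absolute, and the other implicit constants may depend on $\eta$ and $T$.

We construct sets $\cC=\cC_0\supseteq\dots\supseteq\cC_T$ such that
\begin{equation}\label{eq:load}
\ell_t(\kappa):=p_t|\cC_t\cap N(\kappa)|\le1\quad\text{for all }\kappa.
\end{equation}
We also construct packings $M_t\subseteq\cC_t\setminus\cC_{t+1}$ whose members are compatible with all of $\cC_{t+1}$. For each test $z$, writing $m_t=p_tz(\cC_t)$, we will have
\begin{equation}\label{eq:step}
m_{t+1}=(1-\eta+O(\eta^2))m_t+o(1),\qquad z(M_t)=(\eta+O(\eta^2))m_t+o(1).
\end{equation}
This suffices. Indeed,~\eqref{eq:step} gives $m_t\le(1-\eta/2)^t+o(1)$, and the packing $M=\bigcup_{t<T}M_t$ satisfies
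\[z(M)=\sum_{t<T}\big(m_t-m_{t+1}+O(\eta^2)m_t\big)+o(1)=m_0-m_T+O(\eta)+o(1).\]

\emph{One round.} Given $\cC_t$, take independent $\{0,1\}$-valued variables $\xi_e$ for $e\in\cC_t$ and $\xi_\kappa$ for all resources $\kappa$, with
\[\ee\xi_e=\eta p_t,\qquad\ee\xi_\kappa=\eta(1-\ell_t(\kappa)).\]
The variables that \emph{guard} $\kappa$ are $\xi_\kappa$ and the $\xi_e$ with $e\in\cC_t\cap N(\kappa)$. Their expectations add up to exactly $\eta$.

Let $\cC_{t+1}$ consist of the cherries of $\cC_t$ that hold no resource guarded by a variable equal to $1$. Let $M_t$ consist of the cherries $e\in\cC_t$ with $\xi_e=1$ and $\xi_f=0$ for every other $f\in\cC_t$ incompatible with $e$. These sets have the required compatibility properties.

\emph{Surviving cherries.} Consider a function $g\ge0$ on $\cC_t$, together with a set $J(e)$ of $j$ resources held by $e$ for each $e$ in its support. We need two cases.
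\begin{itemize}
\item For a resource $\kappa$, let $g$ be $p_t$ times the indicator of $N(\kappa)$. Let $J(e)$ consist of the $j=5$ resources of $e$ whose type is not that of $\kappa$.
\item For a test $z$, let $g=p_tz$. Let $J(e)$ consist of all $j=6$ resources of $e$.
\end{itemize}
In both cases $g(\cC_t)\le1+o(1)$. Moreover, for each type $\tau$, the sum of $g(e)$ over those $e$ for which $J(e)$ contains a resource of type $\tau$ is $O(\nu)$. This follows from Claim~\ref{claim:count}(c) in the first case and from the definition of a test in the second.

Let $Y_e$ be the sum of the variables that guard at least one member of $J(e)$. By Claim~\ref{claim:count}(c), we have $\ee Y_e=j\eta-o(1)$. Also $\ee\binom{Y_e}2\le j^2\eta^2/2$.

The polynomials $\sum_eg(e)Y_e$ and $\sum_eg(e)\binom{Y_e}2$ involve $d^{O(1)}$ variables and have expectation $O(1)$. A variable guards resources of at most six types, so the expectations of their first and second partial derivatives are $O(\nu)$. By Lemma~\ref{lem:KV} with $\lambda=\ln^2d$, both polynomials are within $o(1)$ of their expectations with probability $1-d^{-\omega(1)}$. The indicator of $Y_e=0$ lies between $1-Y_e$ and $1-Y_e+\binom{Y_e}2$, and so we then have
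\begin{equation}\label{eq:survive}
(1-j\eta)g(\cC_t)-o(1)\le\sum_{e:\,Y_e=0}g(e)\le\left(1-j\eta+\frac{j^2\eta^2}2\right)g(\cC_t)+o(1).
\end{equation}
In the first case, every $e\in\cC_{t+1}\cap N(\kappa)$ has $Y_e=0$. Thus~\eqref{eq:survive} gives $\rho\,\ell_{t+1}(\kappa)\le1-5\eta+13\eta^2$, which proves~\eqref{eq:load}. In the second case, the middle term of~\eqref{eq:survive} is $\rho\,m_{t+1}$, which proves the first part of~\eqref{eq:step}.

\emph{Chosen cherries.} For a test $z$, put
\[P=\sum_ez(e)\xi_e,\qquad P'=\sum_{(e,f)}z(e)\xi_e\xi_f,\]
where $(e,f)$ runs over the ordered pairs of distinct incompatible cherries of $\cC_t$. Then $P-P'\le z(M_t)\le P$.

By~\eqref{eq:load}, each cherry is incompatible with at most $6/p_t$ members of $\cC_t$. Hence $\ee P=\eta m_t$ and $\ee P'\le6\eta^2m_t$. Since $z\le\nu$, all first and second partial derivatives of $P$ and $P'$ have expectation $O(\nu)$. Lemma~\ref{lem:KV} now gives the second part of~\eqref{eq:step} with probability $1-d^{-\omega(1)}$.

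Each of these estimates belongs to a vertex of $G$ and involves only variables located within a bounded distance of it. There are $d^{O(1)}$ estimates per vertex. By Lemma~\ref{lem:LLL}(a), they hold simultaneously for some outcome. This completes the round.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}

Put $k=100$, and let $\eps>0$ be a sufficiently small absolute constant. All congruences are modulo $k$, and the constants in $O(\eps)$ are absolute.

\paragraph{Step 1: the small set.}
Let $\cC'$ consist of the cherries with $a\equiv b\equiv0$, and let $p'=k/(3d^2)$. By Claim~\ref{claim:count}(a), each vertex plays each role in $(1+o(1))d^2/k^2$ of these cherries. So $p'|\cC'\cap N(v)|=(1+o(1))/k$ for a vertex resource $v$. A given value occurs for at most $2d/k$ of the pairs $(a,b)$ now allowed, so $p'|\cC'\cap N((v,s))|\le2/3+o(1)$. Thus Lemma~\ref{lem:nibble} applies. We use two kinds of tests at each vertex $v$.
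\begin{itemize}
\item For a residue $j$ and a role, let $z(e)=1/d$ if the vertex with that role in $e$ is joined to $v$ by an edge of colour congruent to $j$. Let $z(e)=0$ otherwise. Here $p'z(\cC')=(1+o(1))/(3k^2)$. The cherries having any one type contribute $O(1/d)$ to this, by Claim~\ref{claim:count}.
\item For an integer $s$ with $|s|\le d$, let $z(e)=d^{-1/2}$ if the lower end $u$ of $e=(w,a,b)$ is adjacent to $v$ and $d+1-c(uv)-a=s$. Let $z(e)=0$ otherwise. At most $d^2$ cherries qualify, so $p'z(\cC')=O(d^{-1/2})$.
\end{itemize}

Let $M'$ be the packing given by the lemma. Let $S$ be the set of vertices it covers, and let $B=V(G)\setminus S$. Let $S^-\subseteq S$ be the set of its lower ends, and write $-a_u$ for the value it gives to $u\in S^-$. The tests yield the following for every vertex $v$.
\begin{enumerate}
\item[(S1)] For each residue $j$ and each role, the number of neighbours of $v$ along colours congruent to $j$ that play this role in $M'$ is $d/(3k^2)\pm2\eps d$.
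\item[(S2)] For each $s$, at most $\sqrt d$ neighbours $u\in S^-$ of $v$ satisfy $d+1-c(uv)-a_u=s$.
\end{enumerate}
All values given by $M'$ are congruent to $0$.

\paragraph{Step 2: the big set.}
Call a pair of residues $(a,b)$ \emph{allowed} if none of $-a$, $b$, $b-a$ is congruent to $0$ or $1$. There are $\beta k^2$ allowed pairs, where $\beta\ge1-6/k=0.94$. Let $\cC''$ consist of the cherries with an allowed pair of residues and with all three vertices in $B$.

By (S1), every vertex has $(1+O(\eps))(1-1/k)d/k$ neighbours in $B$ along the colours in each residue class. Choosing the two edges of a cherry one after the other, we see that every $v\in B$ lies in
\[(1+O(\eps))\,3\beta(1-1/k)^2d^2>2.7d^2\]
members of $\cC''$. Let $1/p''$ be the largest of these numbers. Then
\begin{equation}\label{eq:cover}
1-O(\eps)\le p''|\cC''\cap N(v)|\le1\qquad\text{for all vertices }v\in B.
\end{equation}
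By Claim~\ref{claim:count}(b), we also have $p''|\cC''\cap N((v,s))|\le2d(d+1)p''<1$ for all pairs $(v,s)$. So Lemma~\ref{lem:nibble} applies again.

For each vertex $y$ we consider the following functions $\mu$ on $B$:
\begin{itemize}
\item the indicator function of the neighbours of $y$ in $B$;
\item for each $s$ with $|s|\le d$, the function $\mu_{y,s}(v)$ that counts the common neighbours $u\in S^-$ of $y$ and $v$ with $d+1-c(uv)-a_u=s$.
\end{itemize}
Each of these functions has total sum at most $d$, since $u$ and $s$ determine $v$. By (S2), each is bounded by $\sqrt d$.

Define $z(e)=d^{-1}\sum_{v\in e}\mu(v)$, where the sum runs over the three vertices of $e$. Then $z\le3d^{-1/2}$, and $p''z(\cC'')\le1$ by~\eqref{eq:cover}. The cherries containing a given vertex contribute at most $3d^{-1/2}$ to $p''z(\cC'')$. Those having a given value contribute $O(1/d)$, by Claim~\ref{claim:count}(c). Thus $z$ is a test at $y$.

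Let $M''$ be the packing given by the lemma for all these tests. Let $U$ be the set of \emph{bad} vertices, meaning the vertices of $B$ that $M''$ does not cover. For each of the functions $\mu$, we get from~\eqref{eq:cover} that
\[\sum_{v\in B\setminus U}\mu(v)=d\,z(M'')\ge(1-O(\eps))\sum_{v\in B}\mu(v)-\eps d.\]
Therefore, for all $y$ and $s$,
\begin{equation}\label{eq:bad}
y\text{ has }O(\eps)d\text{ neighbours in }U,\qquad\text{and}\qquad\sum_{v\in U}\mu_{y,s}(v)=O(\eps)d.
\end{equation}
We now use all cherries of $M'\cup M''$. The colouring is proper, and no vertex of $B\setminus U$ has a value congruent to $0$ or $1$.

\paragraph{Step 3: the bad vertices.}
An \emph{offer} for $v\in U$ is an edge $vu$ with $u\in S^-$ and $d+1-c(vu)\equiv1$. By (S1), each bad vertex has at least $d/(4k^2)$ offers.

To accept an offer is to recolour it with $d+1$, a colour present at neither of its ends. This gives $v$ the value $d+1-c(vu)$ and gives $u$ the value $d+1-c(vu)-a_u$. These two values are distinct, and both are congruent to $1$. No other value changes.

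Join offers for different bad vertices in an auxiliary graph if they share their end in $S^-$, or if they would give the same value to two adjacent vertices. We bound the degree of a fixed offer $vu$ using~\eqref{eq:bad}. At most $O(\eps)d$ offers contain $u$. Suppose next that $vu$ gives the value $s$ to $y\in\{u,v\}$.
\begin{itemize}
\item Each bad neighbour of $y$ gets the value $s$ from at most one offer. This accounts for $O(\eps)d$ offers.
\item At most $\sum_{v'\in U}\mu_{y,s}(v')=O(\eps)d$ offers give the value $s$ to a neighbour of $y$ in $S^-$.
\end{itemize}
So the auxiliary graph has maximum degree $O(\eps)d$, which is less than $d/(8k^2)$ for small $\eps$. By Lemma~\ref{lem:Haxell}, we can choose one offer for each bad vertex so that the chosen offers are independent. Accept all of them. They form a matching, so the colouring remains proper.

The vertices now fall into three groups.
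\begin{itemize}
\item The ends of accepted offers, which include all bad vertices, have values congruent to $1$.
\item The other vertices of $S$ have values congruent to $0$.
\item The vertices of $B\setminus U$ have values congruent to neither $0$ nor $1$.
\end{itemize}
Hence there is no conflict between different groups. There is none within the first group by the choice of the offers, and none within the other two because $M'$ and $M''$ are packings. Adding $1$ to every colour gives a neighbour sum distinguishing colouring with colours in $[d+2]$.\qed

\section{Conclusion}

We have shown that $\nsd(G)-\Delta$ is bounded by an absolute constant, and that it is at most $2$ for $1$-factorizable graphs of large degree. We have not proved Conjecture~\ref{conj} in full. Our constant $C$ is very large, mainly because of the factor $e^{240}$ in Step B, and we made no attempt to optimize it.

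A natural next case is that of $d$-regular graphs with chromatic index $d+1$. There only one spare colour remains, and the initial weights are no longer equal, so the proof of Theorem~\ref{thm:regular} does not apply. It would also be interesting to know whether Theorem~\ref{thm:general} holds for colourings from arbitrary lists of size $\Delta+C$.

\end{document}
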